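\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sawyer's problem for the Bergman projection]{A two-weight solution of Sawyer's mixed weak-type problem for the Bergman projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the pairs of weights for which the Bergman projection satisfies Sawyer's mixed weak-type $(1,1)$ inequality for every Bekoll\'e-Bonami multiplier. The condition is a pointwise bound for an explicit maximal function, and it is the same for the projection, the positive Bergman operator, and the tent maximal operator. We disprove the Bergman space version of Sawyer's conjecture, even for two $B_1$ weights, and identify exactly the weights for which it holds. Our method also gives the sharp Fefferman-Stein form of Sawyer's inequality for Calder\'on-Zygmund operators.
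\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The Bergman projection $P$ of a domain $\Omega\subseteq\C^n$ sends each function in $L^2(\Omega)$ to the nearest holomorphic one. Until Section \ref{Simple} we work on the upper half-plane $\HH$, where $P$ and the positive Bergman operator $P^+$ are given by
$$
Pg(z)=-\frac1\pi\int_\HH\frac{g(\zeta)}{(z-\overline\zeta)^2}\,dA(\zeta)
\quad\text{and}\quad
P^+g(z)=\frac1\pi\int_\HH\frac{|g(\zeta)|}{|z-\overline\zeta|^2}\,dA(\zeta).
$$
A tent is a square $Q_I=I\times(0,\ell(I)]$ over an interval $I\subseteq\R$, and its top half is $T_I=I\times(\ell(I)/2,\ell(I)]$. We write $|E|$ for the area of $E$, and put $g(E)=\int_Eg$, $\av{g}_E=g(E)/|E|$, and $Mg=\sup_Q\av{|g|}_Q\chi_Q$, where $Q$ runs over all tents. The weighted theory of $P$ began with Bekoll\'e and Bonami \cite{BB,B}. They showed that its strong-type bounds for $1<p<\infty$, and its weak-type bound for $p=1$, are governed by the characteristics
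$$
[v]_{B_p}:=\sup_Q\av{v}_Q\av{v^{1-p'}}_Q^{p-1}
\quad\text{and}\quad
[v]_{B_1}:=\sup_Q\av{v}_Q\|v^{-1}\|_{L^\infty(Q)}.
$$

This paper concerns the mixed weak-type inequality
\begin{equation}\label{Mixed}
\|v^{-1}T(fv)\|_{L^{1,\infty}(wv)}:=\sup_{\lambda>0}\lambda\,wv\big(\{|T(fv)|>\lambda v\}\big)\le C\int|f|uv,
\end{equation}
in which $v$ acts both as a multiplier and as part of the measure. Sawyer \cite{S} proved \eqref{Mixed} for the Hardy-Littlewood maximal operator on $\R$ when $w=u$ and $u,v\in A_1$, and asked about the Hilbert transform. Cruz-Uribe, Martell, and P\'erez \cite{CMP} treated all Calder\'on-Zygmund operators, and Li, Ombrosi, and P\'erez \cite{LOP} reached all $v\in A_\infty$.

Chen, Nieraeth, Stockdale, and Wagner \cite[Conjecture 1.6]{CNSW} conjectured the Bergman space analogue: \eqref{Mixed} should hold for $T=P^+$ whenever $w=u\in B_1$ and $v$ lies in the Fujii-Wilson class $B_\infty\supseteq\bigcup_pB_p$. The known cases involve weights of \emph{bounded hyperbolic oscillation}, meaning that $\sup_{T_I}\sigma\le c_\sigma\inf_{T_I}\sigma$ for all $I$. Under hypotheses of this kind, \cite[Theorem 1.4]{CNSW} covers two situations in which $uv$ is itself a Bekoll\'e-Bonami weight. More recently, Green, Stockdale, Sweeting, and Wagner \cite{GSSW} settled the case where $u=v\in B_1$ has bounded hyperbolic oscillation, and deduced weak-type bounds for the Bergman projections of planar domains.

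We solve the problem in a more general form, with two arbitrary weights $w$ and $u$. Call $(w,u)$ a \emph{Sawyer pair} for $T$ if, for all $p,A\in[1,\infty)$, there is a $C$ such that \eqref{Mixed} holds for every $v$ with $[v]_{B_p}\le A$. The answer depends on how much of $w$ can sit on a small part of a tent. For $s,x>0$, let
$$
\omega_w(Q,s):=\sup\Big\{\frac{w(E)}{|Q|}\colon E\subseteq Q,\ |E|\le s|Q|\Big\}
\quad\text{and}\quad m(x):=\min(x,x^{-1}).
$$
Let $\cT$ be the collection of dyadic tents from the two standard shifted grids, and for $\eps>0$ define
\begin{equation}\label{Meps}
\cM_\eps w(z):=\sup_{t>0}\sum_{\substack{Q\in\cT\\ z\in Q}}\omega_w\big(Q,\,m(|Q|/t)^\eps\big).
\end{equation}

\begin{thm}\label{Main}
For arbitrary weights $w$ and $u$ on $\HH$, the following are equivalent:
\begin{enumerate}
\item $(w,u)$ is a Sawyer pair for $P$;
\item $(w,u)$ is a Sawyer pair for $P^+$;
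\item $(w,u)$ is a Sawyer pair for $M$;
\item for every $\eps>0$ there is a $C_\eps$ such that $\cM_\eps w\le C_\eps u$ almost everywhere.
\end{enumerate}
Moreover, if $[v]_{B_p}\le A$, then there are $C,\eps>0$, depending only on $p$ and $A$, such that
\begin{equation}\label{MainEst}
\|v^{-1}P^+(fv)\|_{L^{1,\infty}(wv)}\le C\int_\HH|f|v\,\cM_\eps w .
\end{equation}
\end{thm}

The proof shows that it is enough to test \eqref{Mixed} on approximate point masses. The equivalence of (1) and (3) contrasts with the classical two-weight problem for the single multiplier $v=1$, where the maximal operator and the Hilbert transform admit different pairs of weights \cite{RT}.

Taking $w=u$ in Theorem \ref{Main} identifies the weights $u$ for which the conjectured inequality holds for all $v\in\bigcup_pB_p$. The next result shows that they form a proper subclass of $B_1$, and locates that subclass exactly in the Orlicz scale. By a Young function we mean a convex, strictly increasing $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi(1)=1$. We set
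$$
\|w\|_{\Phi,Q}:=\inf\{\lambda>0\colon\av{\Phi(w/\lambda)}_Q\le1\}
\quad\text{and}\quad M_\Phi w:=\sup_Q\|w\|_{\Phi,Q}\chi_Q .
$$

\begin{thm}\label{Orlicz}
Let $\Phi$ be a Young function. If
\begin{equation}\label{Bump}
\int_1^\infty\frac{dt}{\Phi(t)}<\infty,
\end{equation}
then for every weight $w$ and every $v\in B_p$,
$$
\|v^{-1}P^+(fv)\|_{L^{1,\infty}(wv)}\le C\int_\HH|f|v\,M_\Phi w,
$$
where $C$ depends only on $\Phi$, $p$, and $[v]_{B_p}$. If \eqref{Bump} fails, then there are $u,v\in B_1$, with $M_\Phi u\lesssim u$, for which \eqref{Mixed} with $w=u$ is false for each of $P$, $P^+$, and $M$.
\end{thm}

In particular, \cite[Conjecture 1.6]{CNSW} is false, already in Sawyer's original setting of two weights of the endpoint class. The conjecture does survive if either weight has bounded hyperbolic oscillation, and for two $B_1$ weights it fails by exactly one logarithm. Below, $\cM_\eps^-$ is defined as in \eqref{Meps}, but with the sum restricted to $|Q|\le t$.

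\begin{thm}\label{OneWeight}
Let $w=u\in B_1$ and $T=P^+$.
\begin{enumerate}
\item If $v\in B_p$ and one of $u$, $v$ has bounded hyperbolic oscillation, then \eqref{Mixed} holds.
\item If $v\in B_1$, then for all $\lambda>0$,
$$
uv\big(\{P^+(fv)>\lambda v\}\big)\le C\int_\HH\frac{|f|}{\lambda}\log\Big(e+\frac{|f|}{\lambda}\Big)uv .
$$
In general, $t\log(e+t)$ cannot be replaced by a Young function that is $o(t\log t)$ at infinity.
\item Inequality \eqref{Mixed} holds for all $v\in B_1$, with $C$ controlled by a bound for $[v]_{B_1}$, if and only if $\cM^-_\eps u\le C_\eps u$ almost everywhere for every $\eps>0$.
\end{enumerate}
\end{thm}

\noindent The case $u=v$ of part (1) is the half-plane form of the mixed estimate in \cite{GSSW}.

Our upper bounds come from an estimate for general sparse operators, so they also apply in $\R^n$. The mixed inequalities for an arbitrary weight $w$ in \cite{BCP,ABP} assume that $v\in RH_\infty$. We allow all $v\in A_\infty$, use a majorant of $w$ that does not involve $v$, and find the optimal such majorant in the Orlicz scale. In the next statement, $M_\Phi$ is taken over cubes.

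\begin{thm}\label{Euclid}
Let $T$ be a Calder\'on-Zygmund operator or the Hardy-Littlewood maximal operator on $\R^n$. If $\Phi$ satisfies \eqref{Bump} and $v\in A_\infty$, then
$$
\|v^{-1}T(fv)\|_{L^{1,\infty}(wv)}\le C\int_{\R^n}|f|v\,M_\Phi w
$$
for every weight $w$, with $C$ independent of $w$. If \eqref{Bump} fails, then for some $w$ and some $v\in A_1(\R)$ this is false for both the Hilbert transform and the maximal operator.
\end{thm}

Since $A_1$ weights satisfy a reverse H\"older inequality, the choice $\Phi(t)=t^r$ recovers the theorem of \cite{LOP}. It does so without extrapolation; the lack of such a proof was noted in \cite{ORR}. The bump $L\log L(\log\log L)^{1+\delta}$ is admissible for $\delta>0$ but not for $\delta=0$. For the single multiplier $v=1$, the much smaller bump $L\log\log L$ suffices \cite{RR}.

As in the sparse approach of Caldarelli and Rivera-R\'ios \cite{CRR}, also used in \cite{CNSW}, we keep track of the ratios $r_Q=(fv)(Q)/v(Q)$. We never use $wv$ as an underlying measure, since it need not be finite on tents. Instead, a pointwise inequality shows that each tent $Q$ sees $w$ only on a fraction of its area, and this fraction is at most a power of $m(r_Q)$. We then show that, for most of the mass of $fv$, the ratios $r_Q$ grow geometrically as the tents shrink. A similar removal of slowly growing descendants appears in \cite[Lemma 4.2]{RR}. For necessity, we use the Coifman-Rochberg construction \cite{CR} to build a $B_p$ weight that matches the modulus of the Bergman kernel on a prescribed thin set.

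Section \ref{Prelim} fixes notation and gathers the tools we need. Section \ref{Results} contains the proofs of the four theorems. In Section \ref{Simple} we extend Theorem \ref{Main} to the unit disk and ball, and all of it except the necessity of (4) for $P$ and $P^+$ to the bounded simple domains of \cite{CNSW}.

\section{Preliminaries}\label{Prelim}

A weight is a locally integrable function that is positive almost everywhere. The constants implied by $\lesssim$ and $\approx$ may depend on fixed parameters and on upper bounds for the characteristics of the weights. We take $fv$ bounded and compactly supported in \eqref{Mixed}; for $P^+$ and $M$, the general case follows by monotone convergence.

For $i=0,1$, let $\DD^i$ consist of the tents over the intervals $2^j([0,1)+k+(-1)^ji/3)$, $j,k\in\mathbb Z$, and let $\cT=\DD^0\cup\DD^1$. The top halves of the tents in either grid partition $\HH$. Writing $Q_I^*=Q_{3I}$, we have the engulfing property
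\begin{equation}\label{Engulf}
|Q^*|\lesssim|Q|,\quad\text{and}\quad Q'\subseteq Q^*\ \text{ whenever }Q'\cap Q\ne\emptyset\text{ and }|Q'|\le|Q|.
\end{equation}

A countable family $\cS$ of sets of finite positive Lebesgue measure is \emph{sparse} if any two members are nested or disjoint and, for some $\kappa>0$, there are pairwise disjoint sets $T_Q\subseteq Q$ with $|T_Q|\ge\kappa|Q|$. Each $\DD^i$ is sparse with $\kappa=\frac12$. For $\cF\subseteq\cS$, put
$$
S_\cF g:=\sum_{Q\in\cF}\av{|g|}_Q\chi_Q .
$$
If $Q'\subseteq Q$ belong to $\cS$, we let $d(Q,Q')=d(Q',Q)$ be the number of $R\in\cS$ with $Q'\subsetneq R\subseteq Q$. This number is finite by sparseness.

\begin{prop}[{\cite[Proposition 3.4]{PR}}]\label{Dom}
We have $P^+g\lesssim S_{\DD^0}g+S_{\DD^1}g$ on $\HH$.
\end{prop}

We will use the standard bound
\begin{equation}\label{Weak}
|\{S_\cF g>\lambda\}|\lesssim\lambda^{-1}\|g\|_{L^1}.
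\end{equation}
To recall why it holds, discard the $Q$ with $\av{|g|}_Q>\lambda$, whose union has measure at most $\|g\|_{L^1}/\lambda$. The maximal function of $g$ over the remaining family $\cF'$ is at most $\lambda$, so by its weak-type bound its $L^2$ norm is $\lesssim(\lambda\|g\|_{L^1})^{1/2}$. Sparseness and duality give the same bound for $\|S_{\cF'}g\|_{L^2}$, and \eqref{Weak} follows.

Let $[v]_{p,\cS}$ be defined like $[v]_{B_p}$, with the supremum taken over $Q\in\cS$.

\begin{lemma}\label{vLemma}
If $\cS$ is sparse and $[v]_{p,\cS}\le A$, then there are $K,\gamma>0$, depending only on $\kappa$, $p$, and $A$, such that for all $Q\in\cS$, $s>0$, and $k\ge0$,
$$
|\{z\in Q\colon v(z)<s\av v_Q\}|\le(As)^{1/p}|Q|
\quad\text{and}\quad
\sum_{\substack{Q'\subseteq Q\\ d(Q,Q')=k}}v(Q')\le K4^{-\gamma k}v(Q).
$$
\end{lemma}

\begin{proof}
H\"older's inequality gives $(|E|/|Q|)^p\le A\,v(E)/v(Q)$ for $E\subseteq Q$, which implies the first claim. With $K=2A\kappa^{-p}$, it also gives $v(Q)\le Kv(T_Q)$, and hence $\sum_{Q'\subseteq Q}v(Q')\le Kv(Q)$. Let $a_k$ be the sum in the second claim and $\Sigma_k=\sum_{l\ge k}a_l$. Applying the last bound inside each set of generation $k$ yields $\Sigma_k\le Ka_k$. Thus $\Sigma_{k+1}\le(1-1/K)\Sigma_k$, and $a_k\le K(1-1/K)^kv(Q)$.
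\end{proof}

Observe that $\omega_w(Q,s)=|Q|^{-1}\int_0^{s|Q|}(w\chi_Q)^*$, where the star denotes decreasing rearrangement. Therefore, for $a\ge1$ and $0\le\psi\le1$,
\begin{equation}\label{Conc}
\omega_w(Q,as)\le a\,\omega_w(Q,s)
\quad\text{and}\quad
\av{w\psi}_Q\le\omega_w(Q,\av\psi_Q).
\end{equation}
The version of \eqref{Meps} attached to a sparse family is
$$
\cM^\cS_\eps w(z):=\sup_{\substack{R\in\cS\\ z\in R}}\ \sum_{\substack{Q\in\cS\\ z\in Q}}\omega_w\big(Q,2^{-\eps d(Q,R)}\big).
$$
For nested tents in $\DD^i$ we have $m(|Q|/|R|)=4^{-d(Q,R)}$, so
\begin{equation}\label{Compare}
\cM^{\DD^i}_{2\eps}w\le\cM_\eps w.
\end{equation}

\begin{lemma}\label{PhiLemma}
Condition \eqref{Bump} is equivalent to $\sum_{k\ge0}2^{-k}\Phi^{-1}(2^k)<\infty$. If it holds, then for every $\eps>0$,
$$
\cM_\eps^\cS w\le C_{\Phi,\eps}\sup_{Q\in\cS}\|w\|_{\Phi,Q}\chi_Q .
$$
\end{lemma}

\begin{proof}
The first statement follows from
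$$
\sum_{k\ge0}2^{-k}\Phi^{-1}(2^k)=\int_0^\infty\sum_{k\ge0\colon2^k>\Phi(t)}2^{-k}\,dt\approx1+\int_1^\infty\frac{dt}{\Phi(t)}.
$$
The function $\phi(s)=s\Phi^{-1}(1/s)$ is nondecreasing. Jensen's inequality on a set of measure $s|Q|$ gives $\omega_w(Q,s)\le\phi(s)\|w\|_{\Phi,Q}$ for $s\le1$. Given $z\in R$ and $k$, at most two $Q\ni z$ have $d(Q,R)=k$. We may therefore take $C_{\Phi,\eps}=2\sum_{k\geq0}\phi(2^{-\eps k})$, which is finite by monotonicity.
\end{proof}

The next lemma is the Coifman-Rochberg theorem \cite{CR} for tents. We add $h$ to $Mh$ because $Mh$ need not dominate $h$ in this setting.

\begin{lemma}\label{CRLemma}
If $h\ge1$, $Mh<\infty$ everywhere, and $0<\beta<1$, then $[(h+Mh)^\beta]_{B_1}\le C_\beta$.
\end{lemma}

\begin{proof}
By \eqref{Engulf}, $Mh\le M(h\chi_{Q^*})+C\inf_QMh$ on any tent $Q$. The weak-type $(1,1)$ bound for $M$ and Kolmogorov's inequality give $\av{M(h\chi_{Q^*})^\beta}_Q\lesssim\av h_{Q^*}^\beta$. Also, $\av{h^\beta}_Q\le\av h_Q^\beta$. Hence $\av{(h+Mh)^\beta}_Q\lesssim\inf_Q(Mh)^\beta$.
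\end{proof}

\begin{lemma}\label{BHO}
Let $u\in B_1$. If $u$ has bounded hyperbolic oscillation, then $\cM_\eps^{\DD^i}u\lesssim u$ for every $\eps>0$. In any case, $\widetilde u:=Mu$ is a $B_1$ weight of bounded hyperbolic oscillation, $\widetilde u\lesssim u$, and $u(T_I)\le2\widetilde u(T_I)$ for all $I$.
\end{lemma}

\begin{proof}
A $B_1$ weight of bounded hyperbolic oscillation satisfies $\av{u^r}_Q^{1/r}\lesssim\av u_Q$ on all tents, for some $r>1$; see \cite[Theorem 2.9]{SW} and \cite[(1.4)]{CNSW}. The first claim is then Lemma \ref{PhiLemma} with $\Phi(t)=t^r$.

Next, $\widetilde u\le[u]_{B_1}u$, and so $M\widetilde u\le[u]_{B_1}\widetilde u$. If $Q_J$ meets $T_I$, then $T_I\subseteq Q_{5J}$, which gives $\sup_{T_I}\widetilde u\le25\inf_{T_I}\widetilde u$. Finally, $u(T_I)\le2|T_I|\av u_{Q_I}\le2\widetilde u(T_I)$.
\end{proof}

\section{Main Results}\label{Results}

\subsection{A mixed estimate for sparse operators}\label{SparseSub}

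Throughout this subsection, $\cS$ is sparse, $[v]_{p,\cS}\le A$, $w$ is any weight, and $g\ge0$ is integrable. We fix a finite family $\cF\subseteq\cS$ of sets with $g(Q)>0$. For $Q\in\cS$, let $r_Q:=g(Q)/v(Q)$. For $Q\in\cF$, let
$$
S_Qg:=\sum_{\substack{Q'\in\cF\\ Q'\subseteq Q}}\av g_{Q'}\chi_{Q'}
\quad\text{and}\quad
\psi_Q:=\min\Big(1,\frac{v}{\av g_Q}\Big)\chi_{\{S_Qg>v\}} .
$$
Note that $0\le\psi_Q\le\chi_Q$.

\begin{lemma}\label{Pointwise}
We have
\begin{equation}\label{Start}
wv\big(\{S_\cF g>2v\}\big)\le\sum_{Q\in\cF}g(Q)\av{w\psi_Q}_Q,
\end{equation}
and $\av{\psi_Q}_Q\lesssim m(r_Q)^{1/(2p)}$ for all $Q\in\cF$.
\end{lemma}

\begin{proof}
Suppose that $S_\cF g(z)>2v(z)$. The sets $Q\ni z$ with $S_Qg(z)\le v(z)$ contribute at most $v(z)$ to $S_\cF g(z)$, as one sees by considering the largest of them. So the averages $\av g_Q$ over the other sets $Q\ni z$ add up to more than $v(z)$. If we truncate each of these averages at $v(z)$, their sum is still at least $v(z)$. Therefore
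$$
v\chi_{\{S_\cF g>2v\}}\le\sum_{Q\in\cF}\min(\av g_Q,v)\chi_{\{S_Qg>v\}}=\sum_{Q\in\cF}\av g_Q\psi_Q,
$$
and integrating against $w$ gives \eqref{Start}.

If $r_Q\ge1$, then $\av{\psi_Q}_Q\le\av v_Q/\av g_Q=1/r_Q$. If $r_Q<1$, put $\lambda=r_Q^{1/2}\av v_Q$. By \eqref{Weak} applied to $g\chi_Q$, and by Lemma \ref{vLemma},
$$
\av{\psi_Q}_Q\le\frac{|\{S_Qg>\lambda\}|+|Q\cap\{v<\lambda\}|}{|Q|}\lesssim r_Q^{1/2}+r_Q^{1/(2p)}.
$$
This proves the second claim.
\end{proof}

\begin{lemma}\label{Drift}
There are $c_0,\gamma>0$, depending only on $\kappa$, $p$, and $A$, and sets $G_Q\subseteq Q$, $Q\in\cF$, such that $g(G_Q)\ge\frac12g(Q)$ and
\begin{equation}\label{Growth}
r_{Q'}\ge c_02^{\gamma d(Q,Q')}r_Q\quad\text{whenever }Q'\in\cS,\ Q'\subseteq Q,\text{ and }Q'\cap G_Q\ne\emptyset .
\end{equation}
\end{lemma}

\begin{proof}
Take $K$ and $\gamma$ from Lemma \ref{vLemma}, and let $c_0=(1-2^{-\gamma})/(2K)$. Define $G_Q$ by removing from $Q$ every $Q'\subseteq Q$ in $\cS$ with $r_{Q'}<c_02^{\gamma d(Q,Q')}r_Q$. Since $g(Q')=r_{Q'}v(Q')$, the mass removed is at most
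$$
c_0r_Q\sum_{k\ge0}2^{\gamma k}K4^{-\gamma k}v(Q)=\tfrac12g(Q),
$$
as required.
\end{proof}

For a point $z$, the sets in $\cF(z):=\{Q\in\cF\colon z\in G_Q\}$ form a chain, and \eqref{Growth} applies to any two of them.

\begin{lemma}\label{Sum}
For every $\delta>0$ we have, with $\eps=\gamma\delta/2$,
$$
\sum_{Q\in\cF}g(Q)\,\omega_w\big(Q,m(r_Q)^\delta\big)\lesssim\int g\,\cM^\cS_\eps w .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{Drift}, the left-hand side is at most
$$
2\int g(z)\sum_{Q\in\cF(z)}\omega_w\big(Q,m(r_Q)^\delta\big)\,dz .
$$
Fix $z$ with $\cF(z)\neq\emptyset$. If $Q'\subseteq Q$ belong to $\cF(z)$, then
$$
m(r_Q)m(r_{Q'})\le r_Q/r_{Q'}\le c_0^{-1}2^{-\gamma d(Q,Q')}.
$$
Choose $R\in\cF(z)$ maximizing $m(r_R)$. Then $m(r_Q)^2\le m(r_Q)m(r_R)\le c_0^{-1}2^{-\gamma d(Q,R)}$ for every $Q\in\cF(z)$. By \eqref{Conc}, the inner sum is $\lesssim\cM_\eps^\cS w(z)$.
\end{proof}

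\begin{prop}\label{SparseMain}
There are $C,\eps>0$, depending only on $\kappa$, $p$, and $A$, such that
$$
\|v^{-1}S_\cS g\|_{L^{1,\infty}(wv)}\le C\int g\,\cM^\cS_\eps w .
$$
\end{prop}

\begin{proof}
Lemma \ref{Pointwise}, \eqref{Conc}, and Lemma \ref{Sum} with $\delta=1/(2p)$ bound $wv(\{S_\cF g>2v\})$ by the right-hand side. Let $\cF$ increase to $\{Q\in\cS\colon g(Q)>0\}$, and replace $g$ by $2g/\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

We prepare the proof of necessity with two lemmata. Fix $b\in\HH$, $t>0$, and $0<\eps\le\frac12$, and put $\eta=\eps/4$. All constants in these lemmata are independent of $b$ and $t$. Define
$$
\varrho(z):=\inf\{|Q|\colon Q\text{ is a tent containing }z\text{ and }b\}.
$$
Then $\varrho(z)\approx|z-\overline b|^2$. Moreover, by \eqref{Engulf}, for all $s>0$ and all tents $Q$,
\begin{equation}\label{rho}
|\{\varrho\le s\}|\lesssim s
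\quad\text{and}\quad
\sup_Q\varrho\lesssim|Q|+\inf_Q\varrho .
\end{equation}
For $l\in\mathbb Z$, let $A_l=\{2^{l-1}t<\varrho\le2^lt\}$ and $s_l=2^{l-2\eta|l|}t$. We call a set $E$ \emph{thin} if $|E\cap A_l|\le s_l$ for every $l$.

\begin{lemma}\label{Thin}
If $w$ is bounded, then there is a thin set $E$ such that
$$
\sum_{\substack{Q\in\cT\\ b\in Q}}\omega_w\big(Q,m(|Q|/t)^\eps\big)\lesssim\int_E\frac{w}{\varrho}.
$$
If the sum is restricted to $|Q|\le t$, then we may take $E\subseteq\{\varrho\le t\}$.
\end{lemma}

\begin{proof}
Let $W_l(x)=\sup\{w(F)\colon F\subseteq A_l,\ |F|\le x\}$. This function is concave and nondecreasing, and it is constant for $x\ge|A_l|$. Since $\min(x,|A_l|)\le(x|A_l|)^{1/2}$, we get
\begin{equation}\label{W}
W_l(x)\le\max\big(1,(x|A_l|)^{1/2}/s_l\big)W_l(s_l).
\end{equation}
For each $k\in\mathbb Z$, boundedly many $Q\in\cT$ contain $b$ and satisfy $2^{k-1}t<|Q|\le2^kt$. Such a tent lies in $\bigcup_{l\le k}A_l$, and $m(|Q|/t)^\eps|Q|\le x_k:=2^{k+1-\eps|k|}t$. By \eqref{rho}, for $l\le k$,
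$$
(x_k|A_l|)^{1/2}/s_l\lesssim2^{(k-l)/2+\eps(|l|-|k|)/2}\le2^{3(k-l)/4}.
$$
Hence \eqref{W} gives
$$
\omega_w\big(Q,m(|Q|/t)^\eps\big)\le\frac1{|Q|}\sum_{l\le k}W_l(x_k)\lesssim\sum_{l\le k}2^{-(k-l)/4}\frac{W_l(s_l)}{2^lt}.
$$
Summing in $k$, we bound the left-hand side of the lemma by $C\sum_lW_l(s_l)/(2^lt)$. Choose $E_l\subseteq A_l$ with $|E_l|\le s_l$ and $w(E_l)\ge\frac12W_l(s_l)$, and let $E=\bigcup_lE_l$. In the restricted sum, only indices $l\le k\le0$ occur.
\end{proof}

\begin{lemma}\label{Test}
Let $p=1+2/\eta$. For every thin set $E$ there is a weight $v$ with $[v]_{B_p}\le C_\eps$ and $v\approx1/\varrho$ on $E$, the constants depending only on $\eps$. If $E\subseteq\{\varrho\le t\}$, then $[v]_{B_1}\le C_\eps$.
\end{lemma}

\begin{proof}
Put
$$
h_1=1+(t/\varrho)^{1+\eta}\chi_{E\cap\{\varrho\le t\}}
\quad\text{and}\quad
h_2=1+(\varrho/t)^\eta\chi_{E\cap\{\varrho>t\}} .
$$
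We claim that
\begin{equation}\label{Mh}
Mh_1\lesssim1+(t/\varrho)^{1+\eta}\quad\text{and}\quad Mh_2\lesssim1+(\varrho/t)^\eta .
\end{equation}
Let $Q$ be a tent containing $z$, and let $c>0$ be a small absolute constant. If $|Q|\le c\varrho(z)$, then $\varrho\approx\varrho(z)$ on $Q$ by \eqref{rho}, and both averages obey the required bounds. Suppose that $|Q|>c\varrho(z)$. Thinness gives
$$
\int(h_1-1)\lesssim\sum_{l\le0}2^{-l(1+\eta)}s_l=t\sum_{l\le0}2^{\eta l}\lesssim t,
$$
so $\av{h_1}_Q\lesssim1+t/\varrho(z)\lesssim1+(t/\varrho(z))^{1+\eta}$. Also, $\varrho\lesssim|Q|$ on $Q$ by \eqref{rho}, and therefore
$$
\int_Q(h_2-1)\le\sum_{l\ge1\colon2^lt\le C|Q|}2^{\eta l}s_l\lesssim|Q|.
$$
This proves \eqref{Mh}.

By Lemma \ref{CRLemma}, the weights $v_1=(h_1+Mh_1)^{1/(1+\eta)}$ and $v_2=(h_2+Mh_2)^{1/2}$ have $B_1$ characteristics at most $C_\eps$. By \eqref{Mh}, on $E$ we have $v_1\approx\max(1,t/\varrho)$ and $v_2^{p-1}\approx\max(1,\varrho/t)$. Thus $v=t^{-1}v_1v_2^{1-p}$ is comparable to $1/\varrho$ on $E$, and $[v]_{B_p}\le[v_1]_{B_1}[v_2]_{B_1}^{p-1}$. If $E\subseteq\{\varrho\le t\}$, then $v_2$ is constant.
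\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Estimate \eqref{MainEst} follows from Proposition \ref{Dom}, Proposition \ref{SparseMain} with $g=|f|v$, and \eqref{Compare}. Hence (4) implies (2). Since $|Pg|+Mg\lesssim P^+g$, (2) implies (1) and (3).

Now let $(w,u)$ be a Sawyer pair for $T$, where $T=P$ or $T=M$. As $\cM_\eps w$ decreases in $\eps$, we may assume that $\eps\le\frac12$. Replacing $w$ by $\min(w,N)$ does not increase the constants in \eqref{Mixed}, so by monotone convergence we may assume that $w$ is bounded.

Let $b$ be a Lebesgue point of $u$ and let $t>0$. Take $E$ from Lemma \ref{Thin} and $v$ from Lemma \ref{Test}. For $0<r<\frac12\operatorname{Im}b$, let $g_r=\chi_{D(b,r)}/|D(b,r)|$. The mean value property gives
\begin{equation}\label{PointMass}
|Pg_r(z)|=\frac1{\pi|z-\overline b|^2}\approx\frac1{\varrho(z)},
\quad\text{and clearly}\quad
Mg_r(z)\gtrsim\frac1{\varrho(z)}.
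\end{equation}
So $|Tg_r|>c_\eps v$ on $E$. Applying \eqref{Mixed} to $f=g_r/v$ yields
$$
\int_E\frac w\varrho\approx wv(E)\le wv\big(\{|Tg_r|>c_\eps v\}\big)\lesssim\av u_{D(b,r)} .
$$
The constant is independent of $b$, $t$, and $r$, because $p$ and the bound for $[v]_{B_p}$ depend only on $\eps$. Letting $r\to0$ and taking the supremum over $t$, we obtain $\cM_\eps w(b)\le C_\eps u(b)$.
\end{proof}

\begin{rem}
The class $\bigcup_pB_p$ cannot be enlarged to $B_\infty$, even for $w=u=1$. Let $v=1$ on the right half of each $T_I$ from $\DD^0$, and $v=(2\pi)^{-1}|z+i|^{-2}$ on each left half. Then $v\le1$ and $\av v_Q\gtrsim1$, so $\int_QM(v\chi_Q)\lesssim v(Q)$, which is the $B_\infty$ condition. With $b=i$ in \eqref{PointMass}, we have $|Pg_r|=2v$ on the union of the left halves, and this set has infinite $v$-measure.
\end{rem}

\subsection{Proof of Theorem \ref{Orlicz}}

\begin{proof}[Proof of Theorem \ref{Orlicz}]
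The upper bound follows from Propositions \ref{Dom} and \ref{SparseMain} and Lemma \ref{PhiLemma}.

Suppose that \eqref{Bump} fails. For $k\ge1$, choose $E_k\subseteq T_{[0,2^{-k})}$ with $|E_k|=\frac128^{-k}$, and define
$$
u=1+\sum_{k\ge1}\Phi^{-1}(2^k)\chi_{E_k}
\quad\text{and}\quad
v=\frac1{|z|}+\sum_{k\ge1}4^k\chi_{E_k}.
$$
If a tent $Q$ of side length $\ell$ meets some $E_k$, then $2^{-k}<2\ell$ and $|z|\le4\ell$ on $Q$. Consequently, for every tent,
$$
\int_Q\Phi(u-1)\lesssim|Q|
\quad\text{and}\quad
\int_Q\Big(v-\frac1{|z|}\Big)\lesssim|Q|\inf_Q\frac1{|z|}.
$$
The first estimate gives $Mu\le M_\Phi u\lesssim1\le u$. The second gives $v\in B_1$, since $|z|^{-1}\in A_1(\R^2)$.

Let $D_N$ be the disk with center $2^{-N}(-1+i)$ and radius $2^{-N-1}$, and let $f_N=\chi_{D_N}/(|D_N|v)$. On $D_N$ we have $u=1$ and $v\approx2^N$. Hence $\int f_Nuv=1$, and $f_N\approx2^N$ on $D_N$. If $T$ is $P$, $P^+$, or $M$, then \eqref{PointMass} shows that $|T(f_Nv)|\gtrsim4^k\approx v$ on $E_k$ for $k\le N$. Thus, for some absolute $c>0$,
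\begin{equation}\label{Lower}
uv\big(\{|T(f_Nv)|>cv\}\big)\ge\sum_{k=1}^Nuv(E_k)\ge\frac12\sum_{k=1}^N2^{-k}\Phi^{-1}(2^k).
\end{equation}
By Lemma \ref{PhiLemma}, this tends to infinity with $N$.
\end{proof}

\subsection{Proof of Theorem \ref{OneWeight}}

\begin{proof}[Proof of Theorem \ref{OneWeight}]
We may assume that $f\ge0$. Write $g=fv$ and $\widetilde u=Mu$.

{\bf Part (1).} If $u$ has bounded hyperbolic oscillation, combine Propositions \ref{Dom} and \ref{SparseMain} with Lemma \ref{BHO}. Suppose instead that $v$ does. The function $P^+g$ is comparable to a constant on each $T_I$, because its kernel is. So every top half from $\DD^0$ that meets $\{P^+g>\lambda v\}$ is contained in $\{P^+g>c\lambda v\}$. On each top half, $uv(T_I)\lesssim\widetilde uv(T_I)$ by Lemma \ref{BHO}. The first case applies to $\widetilde u$, and gives
$$
uv\big(\{P^+g>\lambda v\}\big)\lesssim\widetilde uv\big(\{P^+g>c\lambda v\}\big)\lesssim\frac1\lambda\int g\widetilde u\lesssim\frac1\lambda\int gu .
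$$

{\bf A reduction for $v\in B_1$.} By Proposition \ref{Dom} and scaling, the upper bounds in (2) and (3) reduce to estimates for the right-hand side of \eqref{Start}, with $w=u$ and $\cS=\DD^i$.

Suppose that $r_Q<1$. Up to a null set, $\psi_Q$ is supported in $F_Q=\{S_Qg>\av v_Q/[v]_{B_1}\}$, and $|F_Q|\lesssim r_Q|Q|$ by \eqref{Weak}. The set $F_Q$ is a union of top halves from $\DD^i$, so $u(F_Q)\le2\widetilde u(F_Q)$. By Lemmata \ref{Sum} and \ref{BHO},
$$
\sum_{Q\in\cF\colon r_Q<1}g(Q)\av{u\psi_Q}_Q\lesssim\sum_{Q\in\cF}g(Q)\,\omega_{\widetilde u}\big(Q,m(r_Q)\big)\lesssim\int g\widetilde u\lesssim\int gu .
$$
It remains to bound $\Sigma:=\sum_{Q\in\cF\colon r_Q\ge1}g(Q)\av{u\psi_Q}_Q$.

{\bf Part (2).} We have $g(Q\cap\{f\le r_Q/4\})\le g(Q)/4$, and hence $g(Q)\le4g(G_Q\cap\{f>r_Q/4\})$. Since $\av{u\psi_Q}_Q\le[u]_{B_1}u$ almost everywhere on $Q$,
$$
\Sigma\lesssim\int g(z)u(z)\,\#\{Q\in\cF(z)\colon1\le r_Q<4f(z)\}\,dA(z).
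$$
By \eqref{Growth}, any two of the tents counted here satisfy $c_02^{\gamma d(Q,Q')}\le4f(z)$. Their number is therefore $\lesssim\log(e+f(z))$, which proves the estimate.

For sharpness, take $\Phi(t)=t$ in the proof of Theorem \ref{Orlicz}. The left-hand side of \eqref{Lower} is then at least $N/2$. On the other hand, if $\Psi(t)=o(t\log t)$, then $\int\Psi(f_N/c)uv=o(N)$.

{\bf Part (3).} Fix $z$, and let $R$ be the largest tent in $\cF(z)$ with $r_R\ge1$, if there is one. By \eqref{Growth}, every $Q\in\cF(z)$ with $r_Q\ge1$ satisfies $m(r_Q)\lesssim(|Q|/|R|)^{\gamma/2}$. Lemma \ref{Pointwise}, Lemma \ref{Drift}, and \eqref{Conc} now give $\Sigma\lesssim\int g\,\cM^-_\eps u$ with $\eps=\gamma/(4p)$. This proves sufficiency. For necessity, repeat the proof of Theorem \ref{Main}, using the final assertions of Lemmata \ref{Thin} and \ref{Test}, which provide a test weight in $B_1$.
\end{proof}

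\subsection{Proof of Theorem \ref{Euclid}}

\begin{proof}[Proof of Theorem \ref{Euclid}]
We use the pointwise sparse domination theorem \cite{La,Le}. For bounded, compactly supported $g$, there are $3^n$ sparse families $\cS_j$ of cubes, with $\kappa$ depending only on $n$, such that $|Tg|\le C_T\sum_jS_{\cS_j}g$ almost everywhere. For the maximal operator, the same bound follows from the Calder\'on-Zygmund decomposition. Since $v\in A_p$ for some $p$, the inequality follows from Proposition \ref{SparseMain} and Lemma \ref{PhiLemma}.

Suppose that \eqref{Bump} fails, and let $M_\R$ be the Hardy-Littlewood maximal operator on $\R$. For $k\ge1$, choose an interval $E_k\subseteq(2^{-k-1},2^{-k})$ of length $\frac124^{-k}$, and put
$$
w=1+\sum_{k\ge1}\Phi^{-1}(2^k)\chi_{E_k},\qquad h=\sum_{k\ge1}2^{3k/2}\chi_{E_k},\qquad v=(M_\R h)^{2/3}.
$$
We have $h\in L^1(\R)$ and $h(x)\le|x|^{-3/2}$. It follows that $v\approx2^k$ on $E_k$, and $v\in A_1$ by \cite{CR}. An interval meeting both $(-\infty,0)$ and $E_k$ has length greater than $2^{-k-1}$, so $M_\Phi w\lesssim1$ on $(-\infty,0)$.

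Let $g_N=2^N\chi_{(-2^{1-N},-2^{-N})}$. Then $\int g_NM_\Phi w\lesssim1$. For $k\le N$, both $M_\R g_N$ and the modulus of the Hilbert transform of $g_N$ are $\gtrsim2^k\approx v$ on $E_k$. Since
$$
\sum_{k=1}^Nwv(E_k)\gtrsim\sum_{k=1}^N2^{-k}\Phi^{-1}(2^k)\longrightarrow\infty,
$$
the inequality fails on the functions $g_N/v$.
\end{proof}

\section{Extensions to simple domains}\label{Simple}

Following \cite{CNSW}, a smoothly bounded pseudoconvex domain $\Omega\Subset\C^n$ is called simple if it is strongly pseudoconvex, or if it has finite type and is convex, decoupled, or contained in $\C^2$. Huo, Wagner, and Wick \cite{HWW} constructed finitely many systems $\DD^1,\dots,\DD^L$ of dyadic tents on such a domain, each including $\Omega$ itself; see also \cite[Section 4]{CNSW}. We use the following features of their construction, where $|E|$ now denotes volume.
\begin{enumerate}
\item[(a)] Each $\DD^i$ is sparse, and each tent has volume comparable to that of its parent.
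\item[(b)] The collection $\cT=\bigcup_i\DD^i$ has the engulfing property \eqref{Engulf}, with $Q^*\in\cT$.
\item[(c)] We have $P^+g\lesssim\sum_iS_{\DD^i}g$, where $P^+$ has the modulus of the Bergman kernel as its kernel.
\end{enumerate}
We define $M$, $B_p$, $\cM_\eps$, and $M_\Phi$ using the tents in $\cT$.

\begin{thm}\label{SimpleThm}
On every bounded simple domain, estimate \eqref{MainEst} and the upper bound in Theorem \ref{Orlicz} hold, with constants also depending on $\Omega$. Conditions (3) and (4) of Theorem \ref{Main} are equivalent, and they imply (1) and (2). On the unit ball of $\C^n$, $n\ge1$, all four conditions are equivalent.
\end{thm}

\begin{proof}
By (a), there is an $a>0$ such that $m(|Q|/|R|)\ge2^{-a\,d(Q,R)}$ for nested tents in $\DD^i$. Hence $\cM^{\DD^i}_{a\eps}w\le\cM_\eps w$. Proposition \ref{SparseMain} and Lemma \ref{PhiLemma} were proved for arbitrary sparse families. Together with (c) and the bound $Mg\le\sum_iS_{\DD^i}g$, they give both upper estimates and show that (4) implies (1), (2), and (3).

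The proofs of \eqref{rho} and of Lemmata \ref{CRLemma}, \ref{Thin}, and \ref{Test} use three facts: \eqref{Engulf}, the weak-type $(1,1)$ bound for $M$, and a bound for the number of dyadic tents of comparable volume through one point. These follow from (a) and (b). So it only remains to supply the test functions in \eqref{PointMass}.

Let $Q$ be a tent of least volume containing $b$. Since $\cT$ is countable, the set $F=Q\cap\{u\le2u(b)\}$ has positive measure for almost every $b$. Then $g=\chi_F/|F|$ satisfies $\int gu\le2u(b)$, and $Mg\gtrsim1/\varrho$ by (b). This proves that (3) implies (4).

On the unit ball, the Bergman kernel has modulus $c_n|1-\langle z,b\rangle|^{-n-1}$. This is $\gtrsim1/|Q|$ whenever $z$ and $b$ lie in a tent $Q$. If $g_r$ is the normalized indicator of a small Euclidean ball centered at $b$, the mean value property gives $|Pg_r|\gtrsim1/\varrho$. Thus (1) implies (4), as before, and (2) implies (1) because $|Pg|\le P^+g$.
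\end{proof}

\end{document}
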